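\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ddiv}{div}

\title{Fujita invariants of subvarieties of a log pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective log smooth pair with $K_X+\Delta$ not pseudo-effective, and let $L$ be ample. We prove that the subvarieties whose logarithmic Fujita invariant exceeds that of $(X,\Delta)$ lie in a proper closed subset. The boundary may have components of coefficient one, which is the case relevant to integral points. The theorem holds, locally uniformly in $L$, for a larger class of divisors. For $\Delta=0$ this class contains all big and nef divisors and also many divisors that are not nef. The result therefore extends the theorem of Hacon and Jiang and its later improvement via the BAB theorem. The boundedness statements behind those results are false for pairs, and we argue instead by induction along log canonical places.
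\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$. Subvarieties are closed and integral.

\subsection{Known results}
The Fujita invariant of a big divisor $L$ on a smooth projective variety $X$ is
$a(X,L)=\inf\{t>0: K_X+tL\text{ is pseudo-effective}\}$.
For a singular variety it is computed on a resolution. It is the exponent in Manin's conjecture, and the conjecture suggests that for $X$ uniruled the subvarieties $Y$ with $a(Y,L)>a(X,L)$ are not Zariski dense.

Hacon and Jiang \cite[Theorem 1.1]{HJ} proved this for big and semiample $\Q$-divisors $L$. The best result known to us is the extension to \emph{big and nef} $\Q$-divisors. It follows from work of Lehmann, Tanimoto and Tschinkel \cite[Theorem 4.8]{LTT} and Birkar's BAB theorem \cite{B21}. See \cite[Theorem 3.3]{LT19}, where the union of these $Y$ is also shown to be closed. Lehmann, Sengupta and Tanimoto \cite{LST} built on it to show that the geometric exceptional set in Manin's conjecture is thin. Divisors that are big but not nef can behave pathologically \cite{LST,LT26}.

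These results concern rational points, that is, varieties without boundary. There are versions of Manin's conjecture for Campana points and for integral points \cite{PSTV,Sa,CLT}, in which $K_X$ is replaced by $K_X+\Delta$. We prove the non-density theorem in that generality.

\subsection{New results}
Let $X$ be smooth and projective. Let $\Delta=\sum\delta_jD_j$ have simple normal crossing (snc) support and coefficients $\delta_j\in\Q\cap(0,1]$. We allow $\Delta=0$.

Let $Y\not\subset\Supp\Delta$ be a subvariety and $f\colon Y'\to Y$ a projective resolution. The induced boundary $\Delta_f$ on $Y'$ is the one dictated by Campana's orbifold morphisms \cite{Ca}:
\[
\coeff_E\Delta_f=\max\Big(\{0\}\cup\{\,1-(1-\delta_j)n_j\ :\ n_j:=\ord_Ef^*D_j>0\,\}\Big).
\]
If $\Delta$ is reduced, $\Delta_f$ is the reduced preimage of $\Delta$. Put
\[
a(Y,\Delta,L)=\inf\{t>0: K_{Y'}+\Delta_f+tf^*L\text{ is pseudo-effective for every resolution }f\}.
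\]
For $Y=X$ we have $K_{Y'}+\Delta_f\ge f^*(K_X+\Delta)$, so this is the usual log Fujita invariant, computed on $X$ itself. For reduced $\Delta$ it can be computed on any one log resolution. For $\Delta=0$ it is $a(Y,L)$.

\begin{defn}
A class $L\in N^1(X)_\R$ is \emph{admissible} if $L\equiv A+\Lambda$ for $\R$-divisors $A$ and $\Lambda$ such that $A$ is ample, $\Lambda\ge0$, and $(X,\Delta+\Lambda)$ is log canonical.
\end{defn}

Admissible classes form an open convex set containing the ample cone.

\begin{thm}\label{main}
Let $\mathcal K$ be a compact set of admissible classes. There is a proper closed subset $W\subset X$, containing $\Supp\Delta$, with the following property. If $L\in\mathcal K$ and $K_X+\Delta+L$ is pseudo-effective, then
\[
K_{Y'}+\Delta_f+f^*L
\]
is pseudo-effective for every subvariety $Y\not\subset W$ and every resolution $f\colon Y'\to Y$.
\end{thm}

A \emph{stratum} of a reduced snc divisor is an irreducible component of an intersection of some of its components. The ambient variety counts as a stratum. We write $\mathbf B_+$ for the augmented base locus.

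\begin{cor}\label{cor:a}
Let $L$ be a big $\R$-divisor with $a:=a(X,\Delta,L)>0$. Assume one of the following:
\begin{enumerate}
\item $L$ is ample;
\item $L$ is nef and $\mathbf B_+(L)$ contains no stratum of $\lfloor\Delta\rfloor$;
\item $aL\equiv\Lambda\ge 0$ with $(X,\Delta+\Lambda)$ klt.
\end{enumerate}
Then there is a proper closed subset $W\subset X$ containing every subvariety $Y$ with $a(Y,\Delta,L)>a(X,\Delta,L)$.

If $-(K_X+\Delta)$ is admissible, for instance ample, then the conclusion holds for all big $L$, with $W$ independent of $L$.
\end{cor}

Case (2) with $\Delta=0$ and $L$ rational is the known non-density theorem. The main new case is $\lfloor\Delta\rfloor\neq0$. We also obtain klt boundaries, divisors that are not nef, and uniformity in $L$. For example, (3) applies to $-K_X$ on every smooth variety of Fano type.

The case $\lfloor\Delta\rfloor\ne0$ differs from the classical one in two ways.
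\begin{itemize}
\item The literal logarithmic analogue of \cite[Theorem 1.1]{HJ}, with $L$ big and semiample, is false (Example \ref{ex:K3}). So the condition on strata in (2) cannot be dropped.
\item The known proofs cover every $Y$ with large invariant by members of one bounded family having large invariant. No such family exists in general, even for a log Fano pair and $L=-(K_X+\Delta)$ (Example \ref{ex:unbounded}).
\end{itemize}

As an application we obtain a logarithmic version of \cite[Theorem 1.1]{LT19}. Let $\Delta=D=\sum D_j$ be reduced. Fix a curve class $\beta\ne0$, an integer $k\ge0$, and contact orders $n_{ij}\in\Z_{\geq0}$ with $\sum_{i=1}^kn_{ij}=D_j\cdot\beta$. Let $M(\beta,(n_{ij}))$ be the space of tuples $(h,p_1,\dots,p_k)$, where $h\colon\PP^1\to X$ has class $\beta$ and image not in $D$, the $p_i\in\PP^1$ are distinct, and $h^*D_j=\sum_in_{ij}p_i$. For $k=1$ these are $\mathbb A^1$-curves.

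\begin{cor}\label{cor:curves}
Assume that $-(K_X+D)$ is admissible, for instance ample. There is a proper closed subset $W\subset X$, independent of $\beta$, $k$ and $(n_{ij})$, with the following property. Every irreducible component of $M(\beta,(n_{ij}))$ that parametrizes a curve not contained in $W$ is a dominant family and has the expected dimension $-(K_X+D)\cdot\beta+\dim X+k$.
\end{cor}

\subsection{Method}
We show that a minimal offending subvariety $Y$, although unbounded, is fibred in bounded log Calabi--Yau pairs that are not klt. If such $Y$ are dense, the fibres form a family whose total space is generically finite over $X$ and carries a horizontal log canonical divisor $V$. We prove that $Y$ cuts out an offending subvariety of $V$, and conclude by induction on the dimension.

The divisor $L$ need not be big on $V$. We therefore replace its positivity by a condition on logarithmic differentials of units, which does pass to $V$.

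Three ideas are borrowed. Covering by bounded subvarieties is the strategy of \cite{LTT,HJ}. The generic finiteness of dominant families of adjoint rigid subvarieties is due to Lehmann and Tanimoto \cite{LT17} when there is no boundary. Extracting divisors of small log discrepancy and rounding up their coefficients by ACC is a device from the theory of complements; see \cite{B19}.

\section{Tools}

We use the standard theory of pairs and of divisorial adjunction \cite{KM,Ko}. Log discrepancies are written $\ld(E;Y,\Theta)$, and an \emph{lc place} is a divisor of log discrepancy $0$. A \emph{model} of $Y$ is a normal projective variety with a birational map to $Y$. If $K_{Y'}+\Theta$ is $\Q$-Cartier on a model $Y'$, the \emph{crepant transform} of $\Theta$ on another model $Y''$ is $\sum_{E\subset Y''}(1-\ld(E;Y',\Theta))E$.

We use two facts about pseudo-effectivity. A $\Q$-Cartier divisor that is at least the birational pushforward of a pseudo-effective divisor is pseudo-effective. A $\Q$-Cartier divisor is pseudo-effective if and only if its pullback by a surjective morphism is.

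We also need the following theorems. All varieties in them are projective.

\smallskip\noindent\textbf{(T1)} \cite[Theorem D, Corollaries 1.1.5, 1.3.2, 1.3.3, 1.4.3]{BCHM}.
If $(Y,\Theta)$ is $\Q$-factorial dlt and $K_Y+\Theta$ is not pseudo-effective, an MMP with scaling ends with a Mori fibre space. Now let $(Y,\Theta)$ be klt. Any finite set of exceptional divisors of log discrepancy at most $1$ can be extracted by a $\Q$-factorial birational model. For $A$ ample, the pseudo-effective cone is rational polyhedral near $K_Y+\Theta+A$. If $K_Y+\Theta+A$ is a pseudo-effective $\Q$-divisor, it is $\Q$-linearly equivalent to an effective one. If $Y$ is $\Q$-factorial and $-(K_Y+\Theta)$ is ample, the pseudo-effective cone is generated by finitely many effective divisors.

\smallskip\noindent\textbf{(T2)} \cite[Theorem 1.1]{B21}. For fixed $n$ and $\eta>0$, the $\eta$-lc Fano varieties of dimension at most $n$ are bounded. In particular their anticanonical volumes are bounded.

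\smallskip\noindent\textbf{(T3)} The local and global ACC theorems \cite[Theorems 1.1 and 1.5]{HMX} give, for fixed $n$ and $m$, a rational $\eta\in(0,1)$ with the following property. Let $\dim F\le n$, let $\Theta\ge0$ with $m\Theta$ integral and $K_F+\Theta$ $\Q$-Cartier, and let $\Xi\neq0$ be a reduced $\Q$-Cartier divisor with no component in common with $\Theta$. If $(F,\Theta+(1-\eta)\Xi)$ is lc, then $(F,\Theta+\Xi)$ is lc, and $K_F+\Theta+t\Xi\not\equiv0$ for $1-\eta<t<1$.

\smallskip\noindent\textbf{(T4)} \cite[Theorem 1.1]{ADK}. After projective birational modifications of source and target, a surjective morphism becomes a toroidal morphism of smooth varieties with snc boundaries. The boundary of the source can be made to contain the preimage of a given proper closed subset, and the modification is an open embedding outside this boundary. If the generic fibre is geometrically integral, one can moreover make the morphism equidimensional, with smooth target and $\Q$-factorial toroidal source \cite[Theorem 2.1 and \S4]{AK}.

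\smallskip\noindent\textbf{(T5)} \cite[Theorem 3.4, Corollary 3.6]{B12}. Let $Y\to R$ be a contraction. A vertical divisor $N$ is \emph{very exceptional} if every prime divisor of $R$ is dominated by a prime divisor of $Y$ that is not a component of $N$. If $(Y,\Theta)$ is $\Q$-factorial dlt and $K_Y+\Theta\sim_{\Q,R}N\ge0$ with $N$ very exceptional, then an MMP over $R$ with scaling terminates and contracts $N$. Every lc pair has a $\Q$-factorial dlt blow-up.

\begin{lem}\label{lem:mmp}
Let $(Y,\Theta)$ be $\Q$-factorial dlt, let $Y\to R$ be a contraction, and let $K_Y+\Theta\sim_{\Q,R}N\ge0$. Assume that the vertical part of $N$ is very exceptional. Assume also that on the generic fibre $N$ is exceptional for a birational morphism $\nu$ to a normal projective variety. Then some $(K_Y+\Theta)$-MMP over $R$ terminates and contracts exactly the components of $N$.
\end{lem}

\begin{proof}
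Only components of $N$ can be contracted. Let $H$ be a sufficiently ample divisor on $Y$. On the generic fibre write $\nu^*A\sim H+H'$ with $A$ ample and $H'\ge0$. If $0\le G\sim_\Q N+\lambda H$ there, then $G+\lambda H'\sim_\Q N+\lambda\nu^*A$, so $G+\lambda H'\ge N$. Hence for small rational $\lambda>0$ every horizontal component of $N$ lies in the relative stable base locus of $K_Y+\Theta+\lambda H$. By \cite{BCHM}, the MMP with scaling of $H$ reaches a good minimal model of this divisor over $R$ in finitely many steps. At that point the horizontal components have been contracted, and (T5) applies.
\end{proof}

\section{The inductive statement}

\begin{defn}
A \emph{frame} on a smooth projective variety $X$ consists of a reduced snc divisor $\Sigma$, a $\Q$-divisor $B$ supported on $\Sigma$, units $g_1,\dots,g_r\in\OO(X\setminus\Sigma)^\times$, and an integer $m\geq1$, such that:
\begin{itemize}
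\item[(F1)] $B\le\Sigma$, the divisor $mB$ is integral, and $K_X+B\sim_\Q0$;
\item[(F2)] the forms $d\log g_j$ generate $\Omega^1_X(\log\Sigma)$ at the generic point of every stratum of $B^{=1}$, including $X$ itself.
\end{itemize}
Here $B^{=1}$ is the sum of the components of coefficient $1$. The divisor $B$ may have negative coefficients.
\end{defn}

Fix a frame. Let $Y\not\subset\Sigma$ be a subvariety and $E$ a prime divisor on a model of $Y$. For a $\Q$-divisor $G$ on $X$ whose support does not contain $Y$, write $\ord_EG$ for the order along $E$ of its pullback. Put $b(E)=0$ if $\ord_E\Sigma=0$. Otherwise put
\begin{equation}\label{eq:b}
b(E)=\max\Big\{0,\ \ 1-\ord_E(\Sigma-B),\ \ \max_j\min\Big(1,\frac{|\ord_Eg_j|}{m}\Big)\Big\}.
\end{equation}
Then $b(E)\in[0,1]\cap\frac1m\Z$. Each model $Y'$ carries the boundary $b_{Y'}=\sum_{E\subset Y'}b(E)E$, and these boundaries are compatible with pushforward.

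\begin{defn}
A positive-dimensional subvariety $Y\not\subset\Sigma$ is \emph{bad} if $K_{Y'}+b_{Y'}$ is not pseudo-effective for some smooth model $Y'$ of $Y$.
\end{defn}

\begin{thm}\label{thm:frame}
For any frame, the union of the bad subvarieties is not Zariski dense in $X$.
\end{thm}

We prove this in Section \ref{sec:induction}. We begin with some formal properties.

\begin{lem}\label{lem:basic}
Let $Y'$ be a model of a positive-dimensional subvariety $Y\not\subset\Sigma$.
\begin{enumerate}
\item Suppose that $\Theta\ge b_{Y'}$, and that $K_{Y'}+\Theta$ is $\Q$-Cartier and not pseudo-effective. Then $K_{Y''}+b_{Y''}$ is not pseudo-effective for any $\Q$-factorial model $Y''$ dominating $Y'$. In particular $Y$ is bad.
\item Let $F$ be a component of a general fibre of a surjective morphism $Y'\to R$. Then $F$ is a model of a subvariety of $Y$, and $K_F=K_{Y'}|_F$ and $b_F=b_{Y'}|_F$.
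\item Let $Y^\natural\to Y$ be a resolution on which the reduced preimage $\Sigma^\natural$ of $\Sigma$ is snc. Suppose that $\Theta\ge0$, and that $K_{Y'}+\Theta$ is $\Q$-Cartier and not pseudo-effective. Suppose also that $\coeff_E\Theta\ge b(E)$ for every $E\subset Y'$ that is an lc place of $(Y^\natural,\Sigma^\natural)$. Then $Y$ is bad.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows by pushing forward.

(2) Outside a subset of codimension two, $Y'$ is smooth and maps to $X$. A general fibre meets this subset in codimension at least two, and the reduced preimage of $\Sigma$ restricts to a reduced divisor on it. So the orders in \eqref{eq:b} are unchanged by restriction.

(3) After blowing up strata of $\Sigma^\natural$, we may assume that the finitely many lc places in question are divisors on $Y^\natural$. Every other $E\subset Y'$ satisfies $\ld(E;Y^\natural,b_{Y^\natural})\ge\ld(E;Y^\natural,\Sigma^\natural)\ge1$. Thus the crepant transform of $b_{Y^\natural}$ on $Y'$ is at most $\Theta$. If $K_{Y^\natural}+b_{Y^\natural}$ were pseudo-effective, then $K_{Y'}+\Theta$ would be too.
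\end{proof}

\begin{lem}\label{lem:family}
Let $T\subset\Hilb(X)$ be a subvariety whose general point $t$ parametrizes a subvariety $Z_t$. Assume that the $Z_t$ cover a dense subset of $X$. There is a dense open $T^\circ\subset T$ such that for $t\in T^\circ$:
\begin{enumerate}
\item $Z_t\not\subset\Sigma$, and $Z_t$ is not bad;
\item if $Z_t$ has a model $F$ with $K_F+b_F\sim_\Q0$, then $\dim T+\dim Z_t=\dim X$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth dense open $T^\circ$ and a resolution $\mathcal Z$ of the universal family over it, with evaluation map $e\colon\mathcal Z\to X$. After shrinking $T^\circ$, we may assume that $\mathcal Z$ with the reduced preimage $\Sigma_{\mathcal Z}$ of $\Sigma$ is relatively snc over $T^\circ$, that the fibres resolve the $Z_t$, and that $e$ is smooth at the generic point of each fibre.

Let $Z$ be the fibre over $t$, let $\Sigma_Z=\Sigma_{\mathcal Z}|_Z$, and let $c=\dim X-\dim Z$. Put
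\[
N_Z=K_Z+\Sigma_Z-e^*(K_X+\Sigma).
\]
The logarithmic differential of $e$ and the exact sequence
\[
0\to T_Z(-\log\Sigma_Z)\to T_{\mathcal Z}(-\log\Sigma_{\mathcal Z})|_Z\to T_tT\otimes\OO_Z\to0
\]
give a linear map $\bigwedge^cT_tT\to H^0(Z,N_Z)$. At a general $z\in Z$ its value is the $c$-th exterior power of the natural surjection $\kappa_z$ from $T_tT$ to the normal space of $Z_t$ at $z$. So the map is not zero.

If its image is one-dimensional, then $\ker\kappa_z$ does not depend on the general point $z$. An element of this kernel is then a homomorphism $I_{Z_t}\to\OO_{Z_t}$ that vanishes generically, so it is zero. In that case $\dim T=c$. Hence $h^0(N_Z)\ge1$, and $h^0(N_Z)\ge2$ if $\dim T>c$.

The same bounds hold on every higher log resolution of $(Z,\Sigma_Z)$, since logarithmic forms pull back. On each of these, \eqref{eq:b} and (F1) give
\[
K_Z+b_Z\ \ge\ K_Z+\Sigma_Z-e^*(\Sigma-B)\ \sim_\Q\ N_Z.
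\]
Together with Lemma \ref{lem:basic}(1), this proves (1). For (2), take $Z$ dominating $F$. For sufficiently divisible $l$ we have $h^0(l(K_Z+b_Z))\le h^0(l(K_F+b_F))=1$, so $h^0(N_Z)=1$.
\end{proof}

\section{Minimal bad subvarieties}

Call a bad subvariety $Y$ \emph{minimal} if its proper bad subvarieties are not dense in $Y$. By induction on the dimension, every bad subvariety lies in the closure of the union of the minimal ones. We measure degrees by a fixed very ample divisor $A$ on $X$.

\begin{prop}\label{prop:minimal}
There are a proper closed subset $W_0\subset X$ and a constant $d_0$ such that every minimal bad $Y\not\subset W_0$ has a model $Y_2$ and a contraction $Y_2\to R_0$ with the following properties.
\begin{enumerate}
\item The general fibre $F$ is a model of a subvariety of degree at most $d_0$.
\item If $\dim R_0>0$, then $K_F+b_F\sim_\Q0$ and $\lfloor b_F\rfloor\ne0$.
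\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a Fano model.}
Take a smooth model of $Y$ on which $b$ has snc support and $K+b$ is not pseudo-effective. A $(K+b)$-MMP ends with a Mori fibre space $Y_0$. Its general fibres are models of bad subvarieties by Lemma \ref{lem:basic}(1),(2), so by minimality the base is a point. Thus $(Y_0,b_{Y_0})$ is $\Q$-factorial dlt, $\rho(Y_0)=1$, and $-(K_{Y_0}+b_{Y_0})$ is ample.

\smallskip
\emph{Step 2: $\lfloor b_{Y_0}\rfloor$ has at most one component.}
For curves this follows by taking degrees. Suppose that $\dim Y\ge2$ and that $E_1,E_2$ are distinct components. Since $Y_0$ is a klt Fano variety of Picard number one, there is a rational function $u$ with $\ddiv u=m_1E_1-m_2E_2$ and $m_1,m_2>0$. Let $\gamma\colon Y'\to Y_0$ be the normalized graph of $u$.

The fibres of $\gamma$ have dimension at most one. So each exceptional divisor dominates a codimension two component of $E_1\cap E_2$. At the generic point of such a component the dlt pair is snc with boundary $E_1+E_2$, and $\gamma$ is a weighted blow-up. Hence the exceptional divisors are lc places, and $\gamma^*(K_{Y_0}+b_{Y_0})=K_{Y'}+\Theta'$ with $\Theta'\ge b_{Y'}$.

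The fibres of $u\colon Y'\to\PP^1$ are finite over $Y_0$, so $-(K_{Y'}+\Theta')$ is ample on them. By Lemma \ref{lem:basic}, the components of the general fibres are models of bad subvarieties. This contradicts minimality.

Replacing $g_j$ by $g_j^{-1}$ does not change $b$. So we may assume that no $g_j$ has a pole along $\lfloor b_{Y_0}\rfloor$. Writing $(g)_\infty$ for the divisor of poles, \eqref{eq:b} then gives
\begin{equation}\label{eq:poles}
(g_j)_\infty\le m\,b_{Y_0}\quad\text{on }Y_0\text{, for all }j.
\end{equation}

\smallskip
\emph{Step 3: the fibration.}
Take $\eta$ from (T3), for $n=\dim X$ and $m$. Let $p\colon Y_1\to Y_0$ be a $\Q$-factorial model extracting exactly the finitely many divisors with $\ld(E;Y_0,0)<\eta$. Let $\Xi_1$ be their sum, which may be zero. We have $p^*K_{Y_0}-K_{Y_1}\ge(1-\eta)\Xi_1$, so $Y_1$ is $\eta$-lc. A $K_{Y_1}$-MMP ends with a Mori fibre space $Y_2\to R_0$. Its general fibre $F$ is an $\eta$-lc Fano variety.

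Choose a general $0\le Q\sim_\Q-(K_{Y_0}+b_{Y_0})$ with $(Y_0,b_{Y_0}+Q)$ lc. Put
\[
K_{Y_1}+B_1=p^*(K_{Y_0}+b_{Y_0}),\qquad Q_1=p^*Q,\qquad\Theta_1=p_*^{-1}b_{Y_0}.
\]
We denote pushforwards to $Y_2$ by the subscript $2$, and their restrictions to $F$ by the subscript $F$. The pair $(Y_1,B_1+Q_1)$ is lc and $K_{Y_1}+B_1+Q_1\sim_\Q0$. Both properties pass to $Y_2$, and then to $F$. Moreover $B_F\ge\Theta_F+(1-\eta)\Xi_F$.

\smallskip
\emph{Step 4: proof of (1).}
By \eqref{eq:poles}, on $Y_1$ we have $(g_j)_\infty\le m\,p^*b_{Y_0}\le mB_1$. So on $F$,
\[
\sum_j(g_j)_\infty\le rm(B_F+Q_F)\sim_\Q-rmK_F .
\]
Let $\mu\colon\tilde X\to X$ be a resolution on which all $g_j$ are morphisms to $\PP^1$, and which is an isomorphism over $X\setminus\Sigma$. The divisor $H=\sum g_j^*\OO(1)$ is nef, and it is big by (F2). Write $cH\sim\mu^*A+E'$ with $c\in\Z_{>0}$ and $E'\ge0$. Let $W_0=\Sigma\cup\mu(\Supp E')$. These choices do not depend on $Y$.

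Let $Z\subset Y$ be the subvariety with model $F$, let $d=\dim Z$, and let $\tilde Z\subset\tilde X$ be its birational transform. Since $Z\not\subset W_0$,
\[
A^d\cdot Z\le c^d\,H^d\cdot\tilde Z\le c^d\vol\Big(F,\sum_j(g_j)_\infty\Big)\le(crm)^d(-K_F)^d .
\]
The last term is bounded by (T2).

\smallskip
\emph{Step 5: proof of (2).}
Let $\dim R_0>0$. Let $G_2$ be the pullback of a general very ample divisor on $R_0$, and let $G_1$ be its birational transform on $Y_1$. The divisor $p_*G_1$ is nonzero, hence ample. Its pullback is big and supported on $G_1+\Xi_1$. Thus $G_2+\Xi_2$ is big. Since $G_2$ is vertical, $\Xi_F\neq0$.

As $\rho(Y_2/R_0)=1$, all divisors restricted from $Y_2$ to $F$ are numerically proportional. In particular $\Xi_F$ is ample. So is $Q_F$, because $Q_2$ is big. Hence $(F,\Theta_F+(1-\eta)\Xi_F)$ is lc and its log canonical divisor is anti-ample. There is therefore $t>1-\eta$ with $K_F+\Theta_F+t\Xi_F\equiv0$, and (T3) gives $t\ge1$.

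The boundary $b_{Y_2}$ agrees with $\Theta_2$ outside $\Xi_2$, so $b_F\le\Theta_F+\Xi_F$. By minimality of $Y$, the general $Z$ is not bad. So the $\Q$-Cartier divisor $K_F+b_F$ is pseudo-effective. It is numerically the negative of the effective divisor $\Theta_F+t\Xi_F-b_F$, which must therefore vanish. We conclude that $t=1$, $b_F=\Theta_F+\Xi_F$ and $K_F+b_F\equiv0$. Since $F$ is a klt Fano variety, $K_F+b_F\sim_\Q0$.
\end{proof}

\section{Proof of Theorem \ref{thm:frame}}\label{sec:induction}

We use induction on $\dim X$; the case of a point is trivial. Suppose that the bad subvarieties are dense. Then so are the minimal bad subvarieties $Y\not\subset W_0$. For each of these, fix $Y_2\to R_0$ as in Proposition \ref{prop:minimal}.

\subsection*{Step 1: one family}
Sending a general fibre to the corresponding subvariety of $X$ defines a generically injective rational map $R_0\dashrightarrow\Hilb(X)$. Let $R_Y$ be the closure of its image. Then $R_Y$ is birational to $R_0$, and the universal family over $R_Y$ maps birationally onto $Y$.

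Subvarieties of degree at most $d_0$ lie in finitely many components of $\Hilb(X)$. By noetherian induction there is a minimal closed subset $T$ of the union of these components such that the $Y$ with $R_Y\subset T$ are dense in $X$. By minimality $T$ is irreducible, and
\begin{equation}\label{eq:generic}
\text{every dense open subset of $T$ meets some $R_Y\subset T$.}
\end{equation}

Integrality is an open condition in the universal family, so Lemma \ref{lem:family} applies to $T$ and gives an open set $T^\circ$. Suppose that $R_Y\subset T$ meets $T^\circ$. Then $\dim R_Y>0$, since $Y$ is bad and no $Z_t$ with $t\in T^\circ$ is. So Proposition \ref{prop:minimal}(2) applies to $Y$. By Lemma \ref{lem:family}(2), the universal family over $T$ is generically finite over $X$.

Apply (T4) to this family. We obtain a toroidal morphism of smooth projective snc pairs and a generically finite surjection
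\[
\pi\colon(U,\Sigma_U)\to(T',\Sigma_{T'}),\qquad e\colon U\to X,
\]
such that $T'\to T$ is birational, $e^{-1}(\Sigma)\subset\Sigma_U$, and $e$ is \'etale outside $\Sigma_U$. Shrink $T^\circ$ so that it is also an open subset of $T'\setminus\Sigma_{T'}$, the pair $(U,\Sigma_U)$ is relatively snc over it, and $U_t\to Z_t$ is birational for all $t\in T^\circ$.

Define $B_U$ by $K_U+B_U=e^*(K_X+B)$. It is supported on $\Sigma_U$, and $mB_U$ is integral. We have
\begin{equation}\label{eq:J}
\Sigma_U-B_U=J+e^*(\Sigma-B),\qquad J:=K_U+\Sigma_U-e^*(K_X+\Sigma)\ge0 .
\end{equation}
Here $J$ is the zero divisor of the determinant of $e^*\Omega^1_X(\log\Sigma)\to\Omega^1_U(\log\Sigma_U)$. It has coefficient at least $1$ along each component of $\Sigma_U$ not contained in $e^{-1}(\Sigma)$.

We will use the following comparison twice. Let $\iota\colon Z^\natural\to U$ be a morphism from a smooth projective variety, with image not in $\Sigma_U$, such that $e\circ\iota$ is birational onto a subvariety $Z\subset X$. Assume that the reduced preimage $\Sigma^\natural$ of $\Sigma_U$ is snc. Put $B^\natural=\Sigma^\natural-\iota^*(\Sigma_U-B_U)$, and write $B^\natural_{Z'}$ for its crepant transform on a model $Z'$. Then
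\begin{equation}\label{eq:compare}
b_{Z'}\ge B^\natural_{Z'}\quad\text{for every model $Z'$ of $Z$.}
\end{equation}
Indeed, the coefficient of $E$ on the right is $1-\ld(E;Z^\natural,\Sigma^\natural)-\ord_E(\Sigma_U-B_U)$. There are three cases.
\begin{itemize}
\item If $\ord_E\Sigma>0$, the coefficient is at most $1-\ord_E(\Sigma-B)\le b(E)$ by \eqref{eq:J}.
\item If $\ord_E\Sigma=0<\ord_E\Sigma_U$, then $\ord_EJ\ge1$, so the coefficient is at most $0$.
\item If $\ord_E\Sigma_U=0$, the log discrepancy is at least $1$, so the coefficient is at most $0$.
\end{itemize}

\subsection*{Step 2: a horizontal log canonical divisor}
Take any $Y$ with $R_Y\subset T$ meeting $T^\circ$, and a general $t\in R_Y$. The variety $Z_t$ has the two models $U_t$ and $F$. Apply \eqref{eq:compare} to $Z^\natural=U_t$, for which $B^\natural=B_U|_{U_t}$ and $K_{U_t}+B^\natural\sim_\Q0$. The divisor $b_F-B^\natural_F$ is effective and $\Q$-linearly trivial, so it is zero.

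Since $\lfloor b_F\rfloor\ne0$, the snc sub-pair $(U_t,B_U|_{U_t})$ has an lc place, and hence a component of coefficient $1$. Therefore $B_U^{=1}$ has a component $V$ dominating $T'$. We fix $V$ from now on.

\subsection*{Step 3: a frame on $V$}
Put $\Sigma_V=(\Sigma_U-V)|_V$ and $B_V=(B_U-V)|_V$. Choose a basis of the lattice
\[
\Gamma=\Big\{(k_j)\in\Z^r:\ \sum_jk_j\ord_V(e^*g_j)=0\Big\},
\]
and an integer $k\ge1$ with $\sum_j|k_j|\le k$ for every basis vector. Let $h_1,\dots,h_s$ be the corresponding monomials $\prod_j g_j^{k_j}$. Their pullbacks restrict to units on $V\setminus\Sigma_V$. We claim that
\[
\big(\Sigma_V,\ B_V,\ (h_i|_V),\ km\big)
\]
is a frame on $V$. Condition (F1) follows from adjunction and \eqref{eq:J}.

For (F2), let $S$ be a stratum of $B_V^{=1}$. It is a stratum of $B_U^{=1}$, so it is not contained in $\Supp(\Sigma_U-B_U)$. By \eqref{eq:J}, the logarithmic differential of $e$ is an isomorphism at a general point $x\in S$, and $e(S)\not\subset\Supp(\Sigma-B)$.

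Let $S'$ be the smallest stratum of $\Sigma$ containing $e(S)$. Then $S'$ is a stratum of $B^{=1}$. The images of the logarithmic tangent spaces in the ordinary tangent spaces at $x$ and $e(x)$ are $T_xS$ and $T_{e(x)}S'$. Hence $T_xS\to T_{e(x)}S'$ is onto, and $e(S)=S'$. By (F2) for $X$, the forms $d\log e^*g_j$ generate $\Omega^1_U(\log\Sigma_U)$ at the generic point of $S$.

In the residue sequence
\[
0\to\Omega^1_V(\log\Sigma_V)\to\Omega^1_U(\log\Sigma_U)|_V\to\OO_V\to0
\]
these forms have the constant integer residues $\ord_V(e^*g_j)$. So the combinations given by $\Gamma$ generate the kernel at the generic point of $S$. This proves (F2) for $V$.

By induction there is a proper closed subset $W_V\subset V$ containing $\Sigma_V$ and all bad subvarieties of $V$. Shrink $T^\circ$ so that no component of a fibre $V_t$, $t\in T^\circ$, lies in $W_V$. By \eqref{eq:generic} we may choose $Y$ with $R_Y\subset T$ meeting this smaller $T^\circ$. We fix this $Y$, and let $R\subset T'$ be the closure of $R_Y\cap T^\circ$.

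The variety $\pi^{-1}(R\cap T^\circ)$ maps birationally to $Y$. Let $\sigma\subset V$ be the closure of an irreducible component of $V\cap\pi^{-1}(R\cap T^\circ)$. Since $V$ is smooth over $T^\circ$, the variety $\sigma$ dominates $R$ and contains a component of some $V_t$ with $t\in T^\circ$. Hence $\dim\sigma>0$ and $\sigma\not\subset W_V$. We will reach a contradiction by showing that $\sigma$ is bad in $V$.

\subsection*{Step 4: a relative minimal model of $Y$}
Let $\tilde R\to R$ be a resolution on which the reduced preimage $\Sigma_{\tilde R}$ of $\Sigma_{T'}$ is snc. The toroidal morphism $\pi$ is log smooth. Form its base change to $(\tilde R,\Sigma_{\tilde R})$ in the category of fine saturated log schemes. Log smoothness and relative logarithmic differentials are compatible with this base change, and the result is a projective toroidal variety whose boundary is the preimage of $\Sigma_U$ \cite{K1,K2}. It is irreducible because its interior is smooth over $\tilde R$ with irreducible general fibre.

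A toroidal resolution of it is a smooth model $Y^\natural$ of $Y$ with morphisms $\iota\colon Y^\natural\to U$ and $Y^\natural\to\tilde R$. The reduced preimage $\Sigma^\natural$ of $\Sigma_U$ is snc. Taking determinants of relative logarithmic differentials shows that $K_{Y^\natural}+\Sigma^\natural-\iota^*(K_U+\Sigma_U)$ is linearly equivalent to a pullback from $\tilde R$. Since $K_U+B_U\sim_\Q0$, we get
\begin{equation}\label{eq:trivial}
K_{Y^\natural}+B^\natural\sim_{\Q,\tilde R}0,\qquad B^\natural=\Sigma^\natural-\iota^*(\Sigma_U-B_U).
\end{equation}
A component $\sigma^\natural$ of $\Sigma^\natural$ maps birationally onto $\sigma$. It has coefficient $1$ in $B^\natural$.

By (T4) there are a $\Q$-factorial toroidal model $Y_3$ of $Y$ and an equidimensional contraction $q\colon Y_3\to R'$ to a smooth model of $R$, birationally equivalent to $Y^\natural\to\tilde R$. We may assume the following.
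\begin{itemize}
\item $R'$ dominates $\tilde R$ and $R_0$.
\item $Y_3$ dominates $Y^\natural$, $Y_2$, and a smooth model on which $K+b$ is not pseudo-effective.
\item $b_{Y_3}$ is supported on the toroidal boundary.
\end{itemize}
Thus $(Y_3,b_{Y_3})$ is lc and $K_{Y_3}+b_{Y_3}$ is not pseudo-effective. We write $q$ for all morphisms to $R'$.

By \eqref{eq:compare}, $b_{Y_3}-B^\natural_{Y_3}\ge0$. Let $C\ge0$ be the largest $\Q$-divisor on $R'$ with $q^*C\le b_{Y_3}-B^\natural_{Y_3}$, and write
\[
b_{Y_3}=B^\natural_{Y_3}+q^*C+N,\qquad N\ge0.
\]
Since $q$ is equidimensional, the vertical part of $N$ is very exceptional. By \eqref{eq:trivial}, there is a $\Q$-divisor $G$ on $R'$ with
\[
K_{Y_3}+B^\natural_{Y_3}+q^*C\sim_\Q q^*G,\qquad\text{so that}\qquad K_{Y_3}+b_{Y_3}\sim_\Q q^*G+N.
\]
It follows that $G$ is not pseudo-effective. The restriction of $N$ to a general fibre pushes forward to an effective divisor on $F$ that is $\Q$-linearly equivalent to $K_F+b_F\sim_\Q0$. Hence the horizontal part of $N$ is exceptional over $Y_2$.

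Take a $\Q$-factorial dlt blow-up of $(Y_3,b_{Y_3})$. Its exceptional divisors have coefficient $1$, so its boundary is at least $b$. The pullback of $N$ satisfies the hypotheses of Lemma \ref{lem:mmp}. Running the MMP of that lemma gives a $\Q$-factorial dlt pair $(Y_4,\Theta)$ over $R'$ with
\begin{equation}\label{eq:Y4}
\Theta\ge b_{Y_4},\qquad\Theta=B^\natural_{Y_4}+q^*C,\qquad K_{Y_4}+\Theta\sim_\Q q^*G.
\end{equation}
On a common resolution $\hat Y$ of $Y_3$ and $Y_4$, the divisor $K_{\hat Y}+B^\natural_{\hat Y}+q^*C$ is $\Q$-linearly trivial over $Y_4$ and pushes forward to $K_{Y_4}+\Theta$. Therefore
\begin{equation}\label{eq:crepant}
\text{the crepant transform of $\Theta$ on $\hat Y$ is }B^\natural_{\hat Y}+q^*C\ \ge\ B^\natural_{\hat Y}.
\end{equation}

The birational transform of $\sigma^\natural$ has coefficient $1$ in $B^\natural_{Y_3}$, and $b\le1$. So it is not a component of $N$, and it is not contracted. It gives a component $\sigma_4$ of $\lfloor\Theta\rfloor$. This component is normal, so it is a model of $\sigma$. By adjunction,
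\[
K_{\sigma_4}+\Theta_\sigma=(K_{Y_4}+\Theta)|_{\sigma_4}\sim_\Q q^*G|_{\sigma_4},
\]
where $\Theta_\sigma\ge0$ is the different of $\Theta-\sigma_4$. Since $\sigma_4\to R'$ is surjective, $K_{\sigma_4}+\Theta_\sigma$ is not pseudo-effective.

\subsection*{Step 5: the coefficients of the different}
Let $\Sigma_\sigma$ be the reduced preimage of $\Sigma_V$ on $\sigma^\natural$. It is at most $(\Sigma^\natural-\sigma^\natural)|_{\sigma^\natural}$, so it is snc. Let $P\subset\sigma_4$ be a prime divisor that is an lc place of $(\sigma^\natural,\Sigma_\sigma)$, and put $\theta=\coeff_P\Theta_\sigma$. By Lemma \ref{lem:basic}(3), applied to the frame on $V$, it remains to prove
\begin{align}
\theta&\ge1-\ord_P(\Sigma_V-B_V),\label{eq:first}\\
\theta&\ge\min\Big(1,\frac{|\ord_P(h_i|_\sigma)|}{km}\Big)\quad\text{for all }i.\label{eq:second}
\end{align}

For \eqref{eq:first}, take $\hat Y$ to be a log resolution and restrict \eqref{eq:crepant} to the birational transform of $\sigma^\natural$. This shows that $\Theta_\sigma$ is at least the crepant transform of $(B^\natural-\sigma^\natural)|_{\sigma^\natural}$. We also have
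\[
(B^\natural-\sigma^\natural)|_{\sigma^\natural}\ \ge\ \Sigma_\sigma-\iota^*(\Sigma_V-B_V).
\]
Since $\ld(P;\sigma^\natural,\Sigma_\sigma)=0$, inequality \eqref{eq:first} follows.

For \eqref{eq:second}, suppose first that $P$ lies on another component of $\lfloor\Theta\rfloor$. Then $\theta=1$ by dlt adjunction. Otherwise every prime divisor $E\ne\sigma_4$ of $Y_4$ containing $P$ satisfies $b(E)\le\coeff_E\Theta<1$, by \eqref{eq:Y4}. By \eqref{eq:b}, $|\ord_Eg_j|\le m\coeff_E\Theta$ for all $j$. Hence $|\ord_Eh_i|\le km\coeff_E\Theta$.

The function $h_i$ is a unit at the generic point of $\sigma_4$, because $\sigma\not\subset\Sigma_V$. So near the generic point of $P$ the two $\Q$-Cartier divisors
\[
\Theta-\sigma_4\pm\frac1{km}\ddiv(h_i)
\]
are effective and do not contain $\sigma_4$. Their differents are $\Theta_\sigma\pm\frac1{km}\ddiv(h_i|_\sigma)$, and these are therefore effective at $P$. This gives \eqref{eq:second}.

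Thus $\sigma$ is bad in $V$, contradicting $\sigma\not\subset W_V$. Theorem \ref{thm:frame} is proved.\qed

\section{Proofs of the main results}

We return to the notation of the introduction, and put $D=\lfloor\Delta\rfloor$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: reduction to one $\Q$-divisor.}
Let $L$ be admissible. After slightly decreasing the coefficients of $\Lambda$, we may assume that $\Lambda$ is a $\Q$-divisor, $L-\Lambda$ is ample, and $(X,\Delta+(1+\epsilon)\Lambda)$ is lc for some $\epsilon>0$. Then $\Supp\Lambda$ contains no stratum of $D$. Also $(X,\Delta+\Lambda)$ has the same lc places as $(X,\Delta)$, and their centres are strata of $D$. For small rational $s>0$ we have
\begin{equation}\label{eq:klt}
K_X+\Delta+L=K_X+\big((1-s)\Delta+\Lambda\big)+\big(s\Delta+L-\Lambda\big),
\end{equation}
where the first bracket is a klt boundary and the second is ample.

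By (T1), $L$ has a neighbourhood $\mathcal P$ consisting of admissible classes such that
\[
\{L'\in\mathcal P: K_X+\Delta+L'\text{ is pseudo-effective}\}
\]
is a rational polytope, possibly empty. Finitely many such neighbourhoods cover $\mathcal K$. For fixed $f$, the conclusion of the theorem is a convex condition on $L$. So it suffices to treat the finitely many vertices. From now on $L$ is a single admissible $\Q$-divisor with $K_X+\Delta+L$ pseudo-effective. By \eqref{eq:klt} and (T1), there is $0\le N\sim_\Q K_X+\Delta+L$.

\smallskip
\emph{Step 2: construction of a frame.}
Choose a closed point on each stratum of $D$, including $X$. In the semilocal ring of these points, choose an equation for each component of $D$. Choose also $\dim X$ units of this ring whose differentials form a basis at each of the points. Call all these functions $g_1,\dots,g_r$. The forms $d\log g_j$ generate $\Omega^1_X(\log D)$ at the generic point of every stratum of $D$.

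Let $H$ be the reduced sum of the components of the divisors $\ddiv g_j$ that are not components of $D$. It contains no stratum of $D$, so $(X,\Delta+c_0H)$ is lc for some $c_0>0$. By convexity, for small rational $c>0$ the pair $(X,\Delta+\Lambda+cH)$ is lc with the same lc places as $(X,\Delta)$. We may also assume that $L-\Lambda-cH$ is ample. Adding to $\Lambda+cH$ a general effective $\Q$-divisor in this ample class, we obtain $L_0\sim_\Q L$ such that:
\begin{itemize}
\item $L_0\ge cH$, and $\Supp L_0$ contains no stratum of $D$;
\item $(X,\Delta+L_0)$ is lc, and its lc centres are strata of $D$.
\end{itemize}

Let $\mu\colon X'\to X$ be a log resolution of $\Delta+L_0+N$. Let $\Sigma$ be the union of the exceptional divisors and the preimage of $\Supp(\Delta+L_0+N)$. Define $B$ by
\[
K_{X'}+B=\mu^*(K_X+\Delta+L_0-N)\sim_\Q0.
\]
Choose $m$ so that $mB$ is integral and $mc$ bounds the absolute values of the coefficients of all $\ddiv g_j$ on $X$. The $g_j$ are units on $X'\setminus\Sigma$, and (F1) holds.

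Let $S'$ be a stratum of $B^{=1}$. Then $\mu(S')$ is $X$ or an lc centre of $(X,\Delta+L_0)$, so it is a stratum of $D$. Near its generic point $\Delta+L_0=D$. So near the generic point of $S'$ we have
\[
K_{X'}+\Sigma=K_{X'}+B\le\mu^*(K_X+D).
\]
Hence $\mu^*\Omega^1_X(\log D)\to\Omega^1_{X'}(\log\Sigma)$ is an isomorphism there, and (F2) holds.

Let $W\subset X$ be the image of the union of $\Sigma$ and the closure of all bad subvarieties of $X'$. It is a proper closed subset by Theorem \ref{thm:frame}.

\smallskip
\emph{Step 3: comparison of boundaries.}
Let $Y\not\subset W$, and let $f\colon Y'\to Y$ be a resolution. The birational transform of $Y$ in $X'$ is not bad, so $K_{Y'}+b_{Y'}$ is pseudo-effective. It suffices to show that $b_{Y'}\le\Delta_f+f^*L_0$.

Let $E\subset Y'$ be a prime divisor with $\ord_E\Sigma>0$. If $f(E)\subset D$, then $\coeff_E\Delta_f=1$ and there is nothing to prove. Otherwise $|\ord_Eg_j|\le m\ord_EL_0$, which bounds the last term in \eqref{eq:b}.

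For the middle term, let $\bar D$ be the reduced support of $\Delta$. Then
\[
\Sigma-B=J'+\mu^*(\bar D-\Delta)-\mu^*L_0+\mu^*N,\qquad J':=K_{X'}+\Sigma-\mu^*(K_X+\bar D)\ge0.
\]
If $f(E)\subset\bar D$, then $\ord_E(\bar D-\Delta)\ge1-\coeff_E\Delta_f$ by the definition of $\Delta_f$. If $f(E)\not\subset\bar D$, the centre of $E$ on $X'$ lies in a component of $\Sigma$ that does not map into $\bar D$, so $\ord_EJ'\ge1$. In both cases
\[
1-\ord_E(\Sigma-B)\le\coeff_E\Delta_f+\ord_EL_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:a}]
For the first assertion we check that $aL$ is admissible, and apply Theorem \ref{main}. Case (1) is clear. In the other cases write $aL\equiv A+E$ with $A$ ample and $E\ge0$, and let $0<c\ll1$. In case (2) we can choose $E$ containing no stratum of $D$, and we use
$aL\equiv\big((1-c)aL+cA\big)+cE$.
In case (3) we use
$aL\equiv cA+\big((1-c)\Lambda+cE\big)$.

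Now suppose that $-(K_X+\Delta)$ is admissible. By \eqref{eq:klt} and (T1), the pseudo-effective cone of $X$ is generated by effective divisors $N_1,\dots,N_l$. Take $W$ from Theorem \ref{main} for the class $-(K_X+\Delta)$, and add to it the supports of the $N_i$. If $K_X+\Delta+tL$ is pseudo-effective, then $tL\equiv-(K_X+\Delta)+\sum c_iN_i$ with $c_i\ge0$. So $K_{Y'}+\Delta_f+tf^*L$ is pseudo-effective for all $Y\not\subset W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
We follow the dimension count of \cite{LT19}. Take $W$ from Theorem \ref{main} for $L=-(K_X+D)$, and let $M$ be a component as in the statement.

Every component of the space of morphisms $\PP^1\to X$ of class $\beta$ has dimension at least $-K_X\cdot\beta+\dim X$. The contact conditions are locally given by $D\cdot\beta$ equations. Hence
\begin{equation}\label{eq:lower}
\dim M\ge-(K_X+D)\cdot\beta+\dim X+k.
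\end{equation}

Let $Y\not\subset W$ be the closure of the locus swept out by $M$. Let $f\colon Y'\to Y$ be a log resolution and $D'$ the reduced preimage of $D$. Over a dense smooth open $M^\circ\subset M$, the evaluation map lifts to a dominant morphism $\PP^1\times M^\circ\to Y'$. The preimage of $D'$ lies in the $k$ marked sections. For a general point $x\in M^\circ$, with lifted curve $h'\colon\PP^1\to Y'$, put
\[
\mathcal N=\operatorname{coker}\Big(T_{\PP^1}\big(-\textstyle\sum p_i\big)\to h'^*T_{Y'}(-\log D')\Big).
\]
The logarithmic differential gives a map $T_xM\to H^0(\mathcal N)$ whose image generically generates $\mathcal N$. Hence $H^1(\mathcal N)=0$. A vector in the kernel is induced by an infinitesimal automorphism of $\PP^1$, so the kernel has dimension at most $3$. Therefore
\[
\dim M\le\chi(\mathcal N)+3=-\deg h'^*(K_{Y'}+D')+\dim Y+k.
\]

The divisor $K_{Y'}+D'-f^*(K_X+D)$ is pseudo-effective, and the curves $h'$ move in a dominant family on $Y'$. So $\dim M\le-(K_X+D)\cdot\beta+\dim Y+k$. Comparing with \eqref{eq:lower} gives $Y=X$ and the stated dimension.
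\end{proof}

\section{Examples}

On the Hirzebruch surface $\mathbb F_d$, let $\varphi$ be a fibre, $s_0$ the negative section, and $s_\infty\sim s_0+d\varphi$. Then $K_{\mathbb F_d}\sim-s_0-s_\infty-2\varphi$, and the pseudo-effective cone is spanned by $s_0$ and $\varphi$.

\begin{ex}[Big and semiample is not enough]\label{ex:K3}
Let $S$ be a projective K3 surface with infinitely many rational curves, for instance an elliptic K3 surface with infinitely many sections. Let $H$ be ample on $S$, and let $\pi\colon X=\PP(\OO\oplus\OO(H))\to S$. There are disjoint sections $S_0$ and $S_\infty\sim S_0+\pi^*H$, and $K_X\sim-S_0-S_\infty$.

Take $\Delta=S_0$ and $L=S_\infty$. Then $L$ is big and semiample, and $a(X,\Delta,L)=1$. For a rational curve $C\subset S$ with $d=H\cdot C$, the normalization of $Y=\pi^{-1}(C)$ is $\mathbb F_d$. On it,
\[
K_{\mathbb F_d}+s_0+ts_\infty\sim_\R(t-1)s_0+\big((t-1)d-2\big)\varphi .
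\]
So $a(Y,\Delta,L)=1+2/d>1$, and these surfaces are dense in $X$. Here $\mathbf B_+(L)=S_0$ is a stratum of $\Delta$.

Taking instead $\Delta=0$ and $L=S_0+S_\infty$ gives the same values of $a$. Thus klt cannot be weakened to lc in Corollary \ref{cor:a}(3). Compare the examples with non-nef $L$ in \cite{LST,LT26}.
\end{ex}

\begin{ex}[Boundedness fails]\label{ex:unbounded}
Let $X\subset\PP^7$ be the Fermat sextic, $D$ a general hyperplane section, and $L=\OO_X(1)=-(K_X+D)$. Then $a(X,D,L)=1$. The variety $X$ contains a linear $\PP^3$, and $\PP^3\setminus D=\mathbb A^3$.

For $d\geq2$ let $Y_d$ be the closure of $\{y=x^d\}\subset\mathbb A^3$. It has degree $d$. It is resolved by $\mathbb F_d\to\PP(1,1,d)\to Y_d$, where the second map is $(w:x:z)\mapsto(w^d:w^{d-1}x:x^d:z)$. The reduced preimage of $D$ is $s_0+\varphi$, and $L$ pulls back to $s_\infty$. Since
\[
K_{\mathbb F_d}+s_0+\varphi+ts_\infty\sim_\R(t-1)s_0+\big((t-1)d-1\big)\varphi,
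\]
we get $a(Y_d,D,L)=1+1/d$.

Every curve $C\not\subset D$ meets $D$, so $a(C,D,L)\le1$. Hence no bounded family of subvarieties with $a>1$ covers all the $Y_d$, and the logarithmic analogue of \cite[Proposition 3.1]{HJ} is false. Moreover the invariants of subvarieties accumulate at $a(X,D,L)$ from above. So the finiteness of $a$-values \cite{DC} used in \cite{HJ} also fails for pairs with reduced boundary.
\end{ex}

\end{document}
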